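\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Diffeomorphisms of the interval, eigenvalues, knots and surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an eigenvalue obstruction to a left-orderable group acting faithfully on a compact interval by $C^1$ diffeomorphisms. It applies to every nontrivial knot, fibred or not: if the knot group has such an action, then the Alexander polynomial has a root on the unit circle. In particular there is no such action for the figure-eight knot, or for any nontrivial knot with trivial Alexander polynomial. In the other direction, the group of a fibred knot has such an action when all the roots lie on the unit circle. We also determine which knot groups have nonabelian actions on the line with Lipschitz constants arbitrarily close to one, and apply this to Dehn surgery.
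\end{abstract}

\maketitle

\section{Introduction}

A countable group is left-orderable exactly when it acts faithfully on $[0,1]$ by increasing homeomorphisms, and every knot group has this property \cite{BRW,HS}. It is natural to ask whether the action can be made differentiable. By Thurston's stability theorem \cite{Th}, a group of increasing $C^1$ diffeomorphisms of $[0,1]$ is locally indicable. This excludes no knot group, since they are all locally indicable \cite{HS}.

For a different strengthening of left-orderability, the Alexander polynomial $\Delta_K$ is known to matter. Clay and Rolfsen \cite{CR} showed that if a nontrivial fibred knot has bi-orderable group, then $\Delta_K$ has a positive real root. Earlier, Perron and Rolfsen \cite{PR} had shown that the group of a fibred knot is bi-orderable when all the roots are real and positive. We prove that for differentiability, the role of the positive real axis is taken by the unit circle. The obstruction does not need a fibration.

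\begin{theorem}\label{knot}
Suppose $K$ is a nontrivial knot in $S^3$ and $\pi_1(S^3\setminus K)$ acts faithfully on $[0,1]$ by $C^1$ diffeomorphisms. Then $\Delta_K$ has a root of modulus one.
\end{theorem}

Thus no nontrivial knot group which is bi-orderable by the Perron--Rolfsen criterion has such an action. The simplest example is the figure-eight group, which is a bi-orderable, free-by-cyclic, one-relator group. There is a partial converse, parallel to the theorem of Perron and Rolfsen.

\begin{theorem}\label{converse}
Suppose $K$ is a fibred knot in $S^3$ and every root of $\Delta_K$ has modulus one. Then $\pi_1(S^3\setminus K)$ acts faithfully on $[0,1]$ by increasing $C^1$ diffeomorphisms.
\end{theorem}

For actions on the line which are close to being isometric, the Alexander polynomial gives a complete answer.

\begin{theorem}\label{lipschitz}
Let $K$ be a knot in $S^3$ and $S$ a finite generating set of its group $G$. The following are equivalent.
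\begin{enumerate}
\item $\Delta_K$ has no root of modulus one.
\item There is $\epsilon>0$ such that every action of $G$ on $\R$ in which the elements of $S$ are increasing and $(1+\epsilon)$-bi-Lipschitz has abelian image.
\end{enumerate}
\end{theorem}

The obstruction comes from a statement about groups, which is our main theorem. The subgroup $N$ in it need not be finitely generated.

\begin{theorem}\label{main}
Let $G=N\rtimes\langle t\rangle$ be a finitely generated group, with $\langle t\rangle$ infinite cyclic. Suppose that $H_1(N;\Q)$ is finite-dimensional and that the automorphism induced on it by $t$ has no eigenvalue of modulus one. Then every element of $N$ which commutes with $t$ is killed by every homomorphism from $G$ to the group of germs at $0$ of $C^1$ diffeomorphisms of $[0,\infty)$.
\end{theorem}

Obstructions going beyond Thurston's theorem were found for particular actions by Calegari \cite{Cal}, and for groups by Navas \cite{Nav}, by Bonatti, Monteverde, Navas and Rivas \cite{BMNR}, and by G\'omez and Rivas \cite{GR}. We use an idea from Cantwell and Conlon \cite{CC}, McCarthy \cite{McC} and \cite{BMNR}: along an orbit of $t$, displacements approximately obey the linear recurrence given by homology.

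The closest earlier result is due to Bonatti, Kim, Koberda and Triestino \cite{BKKT}. Under our hypothesis on eigenvalues, and with $N$ finitely generated, they prove that $N$ acts trivially in every action of $G$ on a compact manifold which is sufficiently $C^1$-close to the trivial action. The implication (1)$\Rightarrow$(2) of Theorem \ref{lipschitz} is a one-dimensional version of this without the finiteness assumption. In Theorems \ref{knot} and \ref{main} the action is not assumed small, and $N$ may act nontrivially. What we show there is that the displacements of $N$ decay exponentially along an orbit of $t$. The displacement of an element commuting with $t$ cannot do this unless it is zero. This last comparison is in the spirit of Kopell's lemma \cite{Kop}, but uses no second derivative.

Theorems \ref{knot} and \ref{converse} do not decide every knot; the first undecided case is $5_2$. We also do not answer the questions on bi-orderability and orderable surgeries posed in \cite{CR}.

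Section 2 collects elementary facts about germs and displacements. The main theorem is proved in Section 3, in a quantitative form. Theorems \ref{knot} and \ref{converse} are proved in Section 4. Section 5 contains the proof of Theorem \ref{lipschitz} and its application to surgery, and Section 6 treats the prime knots with at most eight crossings.

\section{Germs and displacements}

Let $\delta>0$. An increasing homeomorphism $g$ between intervals of $\R$ will be called {\em $\delta$-tame} if it is $(1+\delta)$-bi-Lipschitz, that is,
$$(1+\delta)^{-1}\le \frac{g(x)-g(y)}{x-y}\le 1+\delta \qquad (x\ne y).$$
The inverse of a $\delta$-tame map is $\delta$-tame, and a product of $\ell$ such maps is $((1+\delta)^\ell-1)$-tame.

Let $\mathcal G$ be the group of germs at $+\infty$ of increasing homeomorphisms $[c,\infty)\to[c',\infty)$. A germ is $\delta$-tame if it has a $\delta$-tame representative. When finitely many germs are under discussion we fix representatives for them. Any finite list of relations among the germs then holds at all sufficiently large $x$.

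\begin{lemma}\label{log}
The group of germs at $0$ of $C^1$ diffeomorphisms of $[0,\infty)$ embeds in $\mathcal G$, in such a way that each element of the image is $\delta$-tame for every $\delta>0$.
\end{lemma}

\begin{proof}
Send $g$ to $\hat g(u)=-\log g(e^{-u})$. With $x=e^{-u}$ we have $\hat g'(u)=xg'(x)/g(x)$. This tends to $g'(0)/g'(0)=1$ as $u\to\infty$.
\end{proof}

The {\em displacement} of $g$ at $x$ is $d(g,x)=g(x)-x$. Part (3) of the next lemma is the approximate additivity on which Thurston's theorem rests. For homeomorphisms of $\R$ the lemma holds at every $x$, and for germs it holds at all sufficiently large $x$.

\begin{lemma}\label{disp}
\begin{enumerate}
\item If $g$ is $\delta$-tame, then $d(g,\cdot)$ is $\delta$-Lipschitz.
\item If $t$ is $\delta$-tame and $n\in\Z$, then for any $g$,
$$|d(t^{-n}gt^n,x)|\le(1+\delta)^{|n|}\,|d(g,t^nx)|.$$
\item Let $w$ be a word of length $\ell$ in $\delta$-tame maps $g_1,\dots,g_k$ and their inverses, and let $e_j$ be the exponent sum of $g_j$ in $w$. Put $D=\max_j|d(g_j,x)|$. Then
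$$\Big|d(w,x)-\sum_j e_j\,d(g_j,x)\Big|\le \ell\big((1+\delta)^\ell-1\big)D .$$
In particular $|d(w,x)|\le \ell(1+\delta)^\ell D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), put $y=t^nx$ and note that $d(t^{-n}gt^n,x)=t^{-n}(gy)-t^{-n}(y)$.

For (3), first observe that $d(g_j^{-1},g_jx)=-d(g_j,x)$. By (1) it follows that $|d(g_j^{-1},x)+d(g_j,x)|\le\delta D$. Let $E(w)$ be the quantity to be bounded, and write $w=hw'$ with $h$ a single letter. We have
$$d(w,x)=d(w',x)+d(h,w'x),\qquad |d(h,w'x)-d(h,x)|\le\delta\,|d(w',x)|,$$
and $|d(w',x)|\le(\ell-1)D+E(w')$. Hence $E(w)\le(1+\delta)E(w')+\delta\ell D$, and the bound follows by induction on $\ell$.
\end{proof}

We will pass from germs to actions on the interval by means of the following standard observation.

\begin{lemma}\label{support}
Suppose $G$ acts faithfully on $[0,1]$ by increasing homeomorphisms, and some nontrivial element is the identity on a neighbourhood of the set $\mathrm{Fix}(G)$ of global fixed points. Then $G$ contains $\Z^r$ for every $r$.
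\end{lemma}

\begin{proof}
The elements which are the identity near $\mathrm{Fix}(G)$ form a normal subgroup. By compactness, each of them acts nontrivially on only finitely many components of $[0,1]\setminus\mathrm{Fix}(G)$. Choose a nontrivial such element $y$ for which this number is least. Let $U$ be a component on which $y$ acts nontrivially, and let $J\subset U$ be a compact interval containing all the points of $U$ moved by $y$.

Since $G$ fixes no point of $U$, every orbit in $U$ accumulates at its right endpoint. So there are $g_1,\dots,g_r\in G$ for which the intervals $g_iJ$ are pairwise disjoint. Put $y_i=g_iyg_i^{-1}$. The commutator $[y_i,y_j]$ acts trivially on $U$, and on every component on which $y$ acts trivially. By the choice of $y$ it is the identity. The $y_i$ therefore commute, and their actions on $U$ show that they generate $\Z^r$.
\end{proof}

\section{Eigenvalues}

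Throughout this section $G=N\rtimes\langle t\rangle$ satisfies the hypotheses of Theorem \ref{main}. The case $H_1(N;\Q)=0$ is allowed. Choose $a_1,\dots,a_r\in N$ which together with $t$ generate $G$. Then $N$ is generated by the elements
$$a_{i,n}=t^{-n}a_it^n\qquad(1\le i\le r,\ n\in\Z).$$
The hypothesis on eigenvalues is used only to find relations with one dominant exponent.

\begin{lemma}\label{relation}
There are positive integers $m$ and $M$, and integers $c_n$ for $|n|\le M$ with $\sum|c_n|\le m/8$, such that for each $i$ there is a relation
$$a_i^{\,m}\Big(\prod_{|n|\le M}a_{i,n}^{\,c_n}\Big)w_i=1,$$
where $w_i$ is a product of commutators of words in the $a_{j,n}$ with $|n|\le M$.
\end{lemma}

\begin{proof}
Let $T$ be the automorphism of $H_1(N;\Q)$ induced by $g\mapsto t^{-1}gt$, and let $p$ be its characteristic polynomial. Since $p$ has no zero on the unit circle, $1/p$ has a Laurent expansion there with real, absolutely summable coefficients. Truncate it and approximate the coefficients by rationals. This gives $q\in\Q[T^{\pm1}]$ such that the absolute values of the coefficients of $qp-1$ have sum at most $1/8$.

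The Laurent polynomial $qp$ annihilates $H_1(N;\Q)$. So for a sufficiently divisible $m$, the Laurent polynomial $mqp=m+\sum c_nT^n$ has integer coefficients and annihilates the class of each $a_i$ in $H_1(N;\Z)$. This gives the relations, and we take $M$ large enough to cover all the letters which occur in them.
\end{proof}

Now suppose that $G$ acts on $\R$, or is mapped to $\mathcal G$, and set
$$A(x)=\max_i|d(a_i,x)|,\qquad B(x)=|d(t,x)|.$$

\begin{lemma}\label{estimates}
There is $\delta>0$, depending only on the relations in Lemma \ref{relation} and satisfying $(1+\delta)^{3M}\le2$, with the following property. If $t,a_1,\dots,a_r$ are $\delta$-tame, then
\begin{align}
A(x)&\le\tfrac14\max_{|n|\le M}A(t^nx),\label{contract}\\
A(x)&\le B(x),\label{dominate}\\
B(t^{\pm1}x)&\le(1+\delta)B(x).\label{slow}
\end{align}
These inequalities hold for every $x$ in the case of an action on $\R$, and for all sufficiently large $x$ in the case of germs.
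\end{lemma}

\begin{proof}
The letters $a_{j,n}$ with $|n|\le M$ are $((1+\delta)^{2M+1}-1)$-tame. Apply Lemma \ref{disp}(3) to the $i$-th relator of Lemma \ref{relation}, regarded as a word in these letters. Its displacement is zero, and $w_i$ contributes nothing to its exponent sums. Therefore
$$m\,|d(a_i,x)|\le\Big(\frac m8+\eta\Big)\max_{j,\ |n|\le M}|d(a_{j,n},x)|,$$
where $\eta$ depends only on $\delta$ and the relations, and tends to $0$ with $\delta$. By Lemma \ref{disp}(2), the maximum on the right is at most $(1+\delta)^M\max_{|n|\le M}A(t^nx)$. This gives \eqref{contract} when $\delta$ is small.

Decrease $\delta$ so that $(1+\delta)^{3M}\le2$ and $2M\delta\le3$. The function $A$ is $\delta$-Lipschitz, and $|t^nx-x|\le2MB(x)$ for $|n|\le M$ by Lemma \ref{disp}(3). So \eqref{contract} yields
$$4A(x)\le A(x)+2M\delta B(x),$$
which implies \eqref{dominate}. Finally, \eqref{slow} holds because $t$ is $\delta$-tame.
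\end{proof}

By Lemma \ref{log}, Theorem \ref{main} is a special case of part (2) of the next result.

\begin{theorem}\label{quantitative}
Let $\delta$ be as in Lemma \ref{estimates}.
\begin{enumerate}
\item If $G$ acts on $\R$ and $t,a_1,\dots,a_r$ are $\delta$-tame, then $N$ acts trivially.
\item If a homomorphism $G\to\mathcal G$ sends $t,a_1,\dots,a_r$ to $\delta$-tame germs, then it kills every $z\in N$ which commutes with $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply \eqref{contract} $k$ times, and then use \eqref{dominate} and \eqref{slow}. For every $x$ we obtain
$$A(x)\le4^{-k}\max_{|n|\le kM}B(t^nx)\le4^{-k}(1+\delta)^{kM}B(x)\le2^{-k}B(x).$$
Letting $k\to\infty$ shows that every $a_i$ acts trivially, and hence so does $N$.

(2) Here the estimates are available only on a half-line, so we follow an orbit in its increasing direction. Write $z$ as a word in letters $a_{j,n}$ with $|n|\le L$, for some $L$. By Lemma \ref{disp}(2) and (3) there is a constant $C$ such that, for all large $y$,
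\begin{equation}\label{upper}
|d(z,y)|\le C\max_{|n|\le L}A(t^ny).
\end{equation}
Since $z$ commutes with $t$, Lemma \ref{disp}(2) also gives, for all large $y$,
\begin{equation}\label{lower}
|d(z,y)|\le(1+\delta)\,|d(z,t^{\pm1}y)|.
\end{equation}
Choose $c$ so that $t^{\pm1}$ are defined on $[c,\infty)$ and \eqref{contract}--\eqref{lower} hold at every point there. We show that $z$ fixes each $x\ge c$.

Let $s\in\{t,t^{-1}\}$ satisfy $s(x)\ge x$, and put $x_n=s^n(x)$ for $n\ge0$. This sequence is nondecreasing, so it stays in $[c,\infty)$. By \eqref{dominate} and \eqref{slow},
$$A(x_n)\le(1+\delta)^nB(x).$$
If $n\ge kM$, we can apply \eqref{contract} $k$ times starting from $x_n$, and the only points which occur are $x_j$ with $0\le j\le n+kM$. Hence
\begin{equation}\label{decay}
A(x_n)\le4^{-k}(1+\delta)^{n+kM}B(x)\qquad(n\ge kM).
\end{equation}
Now use \eqref{lower} $kM+L$ times, then \eqref{upper}, then \eqref{decay}:
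\begin{align*}
|d(z,x)|&\le(1+\delta)^{kM+L}\,|d(z,x_{kM+L})|\\
&\le C(1+\delta)^{kM+L}\max_{kM\le n\le kM+2L}A(x_n)\\
&\le C\,4^{-k}(1+\delta)^{3kM+3L}B(x)\\
&\le C\,2^{-k}(1+\delta)^{3L}B(x).
\end{align*}
Letting $k\to\infty$ gives $d(z,x)=0$.
\end{proof}

\begin{corollary}\label{interval}
Let $G$ be as in Theorem \ref{main}. Suppose that $t$ commutes with some nontrivial element of $N$, and that $G$ does not contain free abelian groups of arbitrarily large rank. Then $G$ has no faithful action on $[0,1]$ by increasing $C^1$ diffeomorphisms.
\end{corollary}

\begin{proof}
Let $z\in N$ be a nontrivial element commuting with $t$. Given such an action, apply Theorem \ref{main} to the one-sided germs at each point of $\mathrm{Fix}(G)$. It shows that $z$ is the identity on a neighbourhood of $\mathrm{Fix}(G)$. Lemma \ref{support} then gives a contradiction.
\end{proof}

Theorem \ref{main} cannot be strengthened to say that all of $N$ is killed. The figure-eight group maps onto a nonabelian group of affine maps of $\R$, with the meridian acting as multiplication by $(3+\sqrt5)/2$. In the coordinate $1/x$, these maps give a nonabelian group of analytic germs.

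\section{Knots and fibred knots}

Let $K$ be a knot in $S^3$ with group $G$, and let $\mu$ and $\lambda$ be a meridian and the preferred longitude. Then $G=N\rtimes\langle\mu\rangle$, where $N$ is the commutator subgroup. We use three classical facts. First, $H_1(N;\Q)$ is finite-dimensional, and the eigenvalues of $\mu$ on it are the roots of $\Delta_K$. Second, $\lambda$ lies in $N$, commutes with $\mu$, and is nontrivial when $K$ is nontrivial. Third, $G$ has cohomological dimension at most two, so it does not contain $\Z^3$.

\begin{theorem}\label{knotfull}
Suppose $K$ is nontrivial and $\Delta_K$ has no root of modulus one.
\begin{enumerate}
\item Every homomorphism from $G$ to the group of germs at $0$ of $C^1$ diffeomorphisms of $[0,\infty)$ kills $\lambda$.
\item $G$ has no faithful action on $[0,1]$ by $C^1$ diffeomorphisms.
\item No faithful action of $G$ on the circle by orientation-preserving $C^1$ diffeomorphisms has a finite orbit.
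\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{main} with $t=\mu$.

For $k\ge1$, let $G_k=N\rtimes\langle\mu^k\rangle$. This subgroup has finite index, so it is finitely generated, and no eigenvalue of $\mu^k$ has modulus one. Corollary \ref{interval} therefore applies to every $G_k$.

In any action of $G$ on $[0,1]$, the subgroup $G_2$ preserves orientation. This proves (2). In (3), the group $G$ would permute the finite orbit through a finite cyclic quotient, so some $G_k$ would fix a point. Cutting the circle at that point gives a faithful $C^1$ action of $G_k$ on a compact interval, which is impossible.
\end{proof}

Part (2) is Theorem \ref{knot}. Its conclusion passes to any group containing $G$. It therefore holds for every knot which has such a $K$ as a companion or a connected summand. The sum of a trefoil and a figure-eight knot shows that having a root on the unit circle is not sufficient, even for fibred knots.

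For Theorem \ref{converse} we use a smoothing theorem of Kim, Matte Bon, de la Salle and Triestino, which extends earlier work on nilpotent groups \cite{FF,Jor,Par}. The following is \cite[Theorem 3.1]{KMST}, applied to a left-ordered group acting on itself with one fixed point adjoined. The circle in their statement is cut in the middle of the interval corresponding to that fixed point.

\begin{theorem}[\cite{KMST}]\label{smoothing}
Let $\Gamma$ be a finitely generated left-orderable group of subexponential growth, $S\subset\Gamma$ a finite set, and $\epsilon>0$. Then $\Gamma$ acts faithfully on $[0,1]$ by increasing $C^1$ diffeomorphisms which are the identity near the endpoints, with $|s'-1|<\epsilon$ for all $s\in S$.
\end{theorem}

We assemble such actions on a sequence of intervals, as Farb and Franks \cite{FF} do for residually torsion-free nilpotent groups.

\begin{proof}[Proof of Theorem \ref{converse}]
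Since $K$ is fibred, $N$ is a finitely generated free group and $\Delta_K$ is monic. By Kronecker's theorem its roots are roots of unity. So some power $\mu^m$ acts unipotently on $H_1(N;\Z)$. Let $N=N_1\supset N_2\supset\cdots$ be the lower central series. Each $N_j/N_{j+1}$ is an equivariant quotient of a tensor power of $H_1(N;\Z)$, so $\mu^m$ acts unipotently on it too.

It follows that $\Gamma_k=G/N_k$ has the nilpotent subgroup $(N/N_k)\rtimes\langle\mu^m\rangle$ of finite index, and so has polynomial growth. It is also left-orderable, because $N/N_k$ is torsion-free nilpotent and the quotient of $\Gamma_k$ by it is $\Z$.

Fix a finite generating set $S$ of $G$. By Theorem \ref{smoothing} and an affine change of coordinate, $G$ acts on $[\frac1{k+1},\frac1k]$ with kernel $N_k$, by $C^1$ diffeomorphisms which are the identity near the endpoints, and with $|s'-1|<1/k$ for $s\in S$. Put these actions together for all $k\ge1$, and let $G$ fix $0$. Each $s\in S$ is then a homeomorphism of $[0,1]$ and a $C^1$ diffeomorphism of $(0,1]$, and $s'(x)\to1$ as $x\to0$. So it is a $C^1$ diffeomorphism of $[0,1]$. The kernel of the action is $\bigcap_kN_k$, which is trivial because $N$ is free.
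\end{proof}

\section{Surgery}

We keep the notation of Section 4.

\begin{proof}[Proof of Theorem \ref{lipschitz}]
Suppose $\Delta_K$ has no root of modulus one. Take $t=\mu$, and choose $a_1,\dots,a_r$ and $\delta$ as in Section 3. These generators are fixed words in $S$. So they are $\delta$-tame whenever the elements of $S$ are $\epsilon$-tame, for $\epsilon$ small enough. By Theorem \ref{quantitative}(1) the commutator subgroup then acts trivially.

For the converse we adapt a construction used for abelian-by-cyclic groups in \cite{BMNR}. Suppose $\Delta_K(\zeta)=0$ with $|\zeta|=1$. There is a nonzero homomorphism $\alpha\colon N\to\C$ satisfying $\alpha(\mu^{-1}g\mu)=\zeta\alpha(g)$. After multiplying by a scalar we may assume that $\mathrm{Re}\,\alpha\ne0$.

Let $\psi_u$ be the flow on $\R$ of the vector field $\sin^2(\pi x)\,\partial_x$. It fixes the integers and commutes with $x\mapsto x+1$. Given $c>0$, let $\mu$ act by $x\mapsto x+1$, and let $g\in N$ act on $[n,n+1]$ as
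$$\psi_u\qquad\text{with}\qquad u=c\,\mathrm{Re}\big(\zeta^n\alpha(g)\big).$$
The identity satisfied by $\alpha$ says precisely that this defines an action of $N\rtimes\langle\mu\rangle$. It is nonabelian, because $N$ acts nontrivially. The derivative of the vector field is bounded by $\pi$, and $|\zeta^n|=1$. Hence each $g\in N$ is bi-Lipschitz with constant at most $\exp(\pi c|\alpha(g)|)$. As $c\to0$, the constants of all the elements of $S$ tend to one.
\end{proof}

The fundamental group of the manifold $S^3_{p/q}(K)$ obtained by $p/q$ surgery on $K$ is the quotient of $G$ by the relation $\mu^p\lambda^q=1$. So $S$ generates all of these groups at once. Whenever one of them is left-orderable it acts nontrivially on $\R$. Such actions satisfy a bound which does not depend on the slope.

\begin{corollary}\label{gap}
Suppose $\Delta_K$ has no root of modulus one. There is $\epsilon>0$ with the following property. For every slope $p/q\ne0$ and every nontrivial action of $\pi_1(S^3_{p/q}(K))$ on $\R$ by increasing homeomorphisms, some element of $S$ fails to be $(1+\epsilon)$-bi-Lipschitz.
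\end{corollary}

\begin{proof}
Take $\epsilon$ from Theorem \ref{lipschitz}. If every element of $S$ were $(1+\epsilon)$-bi-Lipschitz, the action would factor through $H_1(S^3_{p/q}(K))\cong\Z/p\Z$. A finite group of increasing homeomorphisms of $\R$ is trivial.
\end{proof}

The hypothesis cannot be dropped. When $\Delta_K$ has a simple root on the unit circle, Culler and Dunfield \cite{CD} and Herald and Zhang \cite{HZ} construct nontrivial actions for small nonzero slopes. Their actions are lifts of representations into $PSL_2(\R)$ which converge to a representation by rotations, so the Lipschitz constants of the generators tend to one.

\begin{question}
If the group of a nontrivial knot acts faithfully on $[0,1]$ by $C^1$ diffeomorphisms, must some root of $\Delta_K$ be a root of unity?
\end{question}

\begin{question}
Does the group of any non-fibred knot have such an action?
\end{question}

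\section{Examples up to eight crossings}

Normalize $\Delta_K$ so that it is symmetric and $\Delta_K(1)=1$. It is then a polynomial in $y=2-t-t^{-1}$, and the unit circle corresponds to $0\le y\le4$. Theorem \ref{knotfull} applies to a nontrivial knot exactly when this polynomial is positive on $[0,4]$. This is so for the following eleven knots, whose groups therefore have no faithful $C^1$ action on $[0,1]$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cl@{\qquad\qquad}cl}
\hline
Knot & $\Delta_K$ & Knot & $\Delta_K$\\
\hline
$4_1$ & $1+y$ & $8_8$ & $1-2y+2y^2$\\
$6_1$ & $1+2y$ & $8_9$ & $1+y(y-1)(y-2)$\\
$6_3$ & $1-y+y^2$ & $8_{12}$ & $1+3y+y^2$\\
$7_7$ & $1+y+y^2$ & $8_{13}$ & $1-y+2y^2$\\
$8_1$ & $1+3y$ & $8_{17}$ & $1+y(y-1)^2$\\
$8_3$ & $1+4y$ & & \\
\hline
\end{tabular}
\end{center}

The same conclusion holds for all twelve knots with bi-orderable group tabulated in \cite{CR}. Their roots are real and positive, and $1$ is never a root of an Alexander polynomial. It holds as well for the Conway and Kinoshita--Terasaka knots, and for untwisted Whitehead doubles of nontrivial knots, since these have $\Delta_K=1$.

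On the other side, Theorem \ref{converse} applies to every torus knot, and so to $3_1$, $5_1$, $7_1$ and $8_{19}$. It also applies to the hyperbolic fibred knots $8_{10}$ and $8_{20}$, whose polynomials are $(1-y)^3$ and $(1-y)^2$. These six groups act faithfully on $[0,1]$ by $C^1$ diffeomorphisms, although by \cite{CR} none of them is bi-orderable. Our results do not decide the other eighteen prime knots with at most eight crossings.

\end{document}
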